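\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[cmtip, all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Picc}{{\mathbf{Pic}}}
\newcommand{\pf}{{\rm pf}}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cores}{Cores}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\divf}{div}

\begin{document}
\title[Duality for $\G_m$ on curves over local fields]
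{A short proof of duality for $\G_m$ on curves over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}\emph{Abstract.}
We give a short proof of the duality theorem of Krishna, Rathore and Sadhukhan for the
\'etale cohomology of $\G_m$ on open subsets of a smooth projective curve $X$ over a
local field of positive characteristic. The proof needs no Hodge-Witt duality, integral
models or alterations. Its main step shows that the Hochschild-Serre description of
$H^3(X, \G_m)$ is compatible with Kato's local duality, a question left open in their
paper.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
On a smooth projective curve over a local field, evaluation of Brauer classes on divisors
identifies the Brauer group with the continuous dual of the Picard group. Lichtenbaum
\cite{Lichtenbaum} proved this over $p$-adic fields, and Saito \cite{Saito} in positive
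characteristic. In characteristic zero, Scheiderer and van Hamel \cite{SvH} found the
corresponding statement for open curves (see also \cite{HS} and \cite{Yamazaki}).

Open curves in characteristic $p$ are harder, because Brauer classes can be wildly
ramified at the boundary. This case was settled by Krishna, Rathore and Sadhukhan
\cite{KRS}. Their proof goes through a duality for logarithmic Hodge-Witt cohomology,
which they derive from a theorem of Zhao \cite{Zhao} on regular models. Hodge-Witt duality
has since been extended to curves with modulus (see \cite{KM} and \cite{Majumder}), and we
know of no earlier proof of the theorem for $\G_m$ that avoids it. The purpose of this
note is to deduce that theorem directly from classical results.

\subsection{The duality theorem for $\G_m$}\label{sec:Main}
Let $k$ be a local field of characteristic $p > 0$ and let $X$ be a smooth, projective and
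geometrically connected curve over $k$. Let $D$ be an effective divisor on $X$, possibly
empty, and put $X^o = X \setminus D$. We do not assume that $X$ has a rational point, nor
that the points of $D$ are separable over $k$. Write $\G_{m,(X,D)}$ for the \'etale sheaf
of units which restrict to $1$ on $D$. Following \cite{KRS}, set
\[
H^q_{cc}(X^o, \G_m) = {\varprojlim}_n \, H^q(X, \G_{m,(X,nD)}).
\]

The groups $\Pic(X)$ and $\Pic(X|D) = H^1(X, \G_{m,(X,D)})$ inherit a topology from $k$,
which is recalled in \S~\ref{sec:Pic}. We give $H^1_{cc}(X^o, \G_m)$ the inverse limit
topology and $H^1(X^o, \G_m)$ the topology of a quotient of $\Pic(X)$. The group
$H^0_{cc}(X^o, \G_m)$ is zero unless $D$ is empty, in which case it is $k^\times$ with its
usual topology. The remaining groups are discrete. For a topological abelian group $G$,
we denote by $G^\pf$ the limit of its finite discrete quotients.

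\begin{thm}[{\cite[Thm.~1.1]{KRS}}]\label{thm:Main}
There are bilinear pairings
\[
H^q(X^o, \G_m) \times H^{3-q}_{cc}(X^o, \G_m) \to \Q/\Z \qquad (q \neq 0)
\]
for which the induced pairings of topological abelian groups
\begin{align*}
H^1(X^o, \G_m)^\pf \times H^2_{cc}(X^o, \G_m) & \to \Q/\Z, \\
H^2(X^o, \G_m) \times H^1_{cc}(X^o, \G_m)^\pf & \to \Q/\Z, \\
H^3(X^o, \G_m) \times H^0_{cc}(X^o, \G_m)^\pf & \to \Q/\Z
\end{align*}
are perfect.
\end{thm}

For $q = 1, 2$, the pairings are given by evaluation on divisors, as in \cite{KRS}. The
case $q = 2$ will be obtained as the limit of a duality for each modulus $nD$
(Theorem~\ref{thm:Modulus}), which is a form of \cite[Thm.~1.6]{KRS}.

\subsection{Compatibility of local and global duality}\label{sec:Comp}
Let $G^\star$ denote the group of continuous $\Q/\Z$-valued characters of $G$. For a closed
point $x \in X$, Kato's duality for two-dimensional local fields gives an isomorphism
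$\gamma_x \colon H^3_x(X, \G_m) \to (\wh{\sO}_x^\times)^\star$, where $\wh{\sO}_x$ is the
completed local ring (see Lemma~\ref{lem:Support}). Let
$\eta_x \colon H^3_x(X, \G_m) \to H^3(X, \G_m)$ be the map which forgets supports.

\begin{thm}\label{thm:Trace}
There is an isomorphism $\delta \colon H^3(X, \G_m) \to (k^\times)^\star$ such that
\[
\delta(\eta_x(b)) = \gamma_x(b)|_{k^\times}
\]
for every closed point $x \in X$ and every $b \in H^3_x(X, \G_m)$. Up to sign, $\delta$ is
the isomorphism given by the Hochschild-Serre spectral sequence and local class field
theory.
\end{thm}

The Hochschild-Serre isomorphism is recalled in \cite[\S~10.2]{KRS}, where its
compatibility with $\gamma_x$ is left as an open problem. For this reason, another
isomorphism is constructed there by means of Hodge-Witt duality.

\subsection{Outline of the proof}\label{sec:Outline}
Besides textbook material, we quote four results, all stated in \S~\ref{sec:Recall}.
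Three of them are also inputs to the proof in \cite{KRS}: Kato's local duality, the
reciprocity law, and Saito's theorem for the projective curve $X$. The fourth is the
vanishing of $H^2(k, A)$ for an abelian variety $A$. Given these, one passes from $X$ to
$X^o$ by comparing two exact sequences. This comparison (\S~\ref{sec:Perfect}) follows
\cite[\S~12]{KRS}, and a similar reduction in characteristic zero is in
\cite[\S~5]{Yamazaki}. It requires two facts, which account for most of the length of the
original proof. Our contribution is a short argument for each.

The first is Theorem~\ref{thm:Trace}, proven in \S~\ref{sec:LG}. The two sides of its
formula define maps on $\bigoplus_x H^3_x(X, \G_m)$, and both vanish on the boundaries of
global Brauer classes. Modulo these boundaries, every element is represented by a cyclic
algebra with unramified character at a single separable point, which we are free to choose.
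On such an algebra, both maps are a corestriction. Thus no wildly ramified class has to be
computed. This replaces the Hodge-Witt theory of \cite[\S\S~2--4]{KRS} and its application
in \cite[\S~10]{KRS}.

The second is the continuity of the character of $\Pic(X|D)$ defined by a Brauer class,
proven in \S~\ref{sec:BM}. As in \cite{KRS}, it comes down to the local constancy of
evaluation at rational points. We apply this on the Picard scheme itself, after taking the
norm of the class along a family of divisors, a device familiar from geometric class field
theory. The argument works over $k$ and needs no rational point on $X$. It replaces the
study of the albanese map, the alteration and the changes of base field in
\cite[\S\S~6, 7, 11]{KRS}.

\subsection{Notations}\label{sec:Notn}
Cohomology is \'etale or Galois cohomology, and $\Br(Y) = H^2(Y, \G_m)$. The group $\Q/\Z$
is discrete, so $G^\star$ consists of the characters with open kernel. A pairing is perfect
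if it identifies each of the two topological groups with the Pontryagin dual of the other.

We write $K$ for the function field of $X$, $X_{(0)}$ for its set of closed points, and
$X_s$ for its base change to a separable closure $k_s$ of $k$. For $x \in X_{(0)}$, the
Henselization and the completion of $\sO_{X,x}$ are $\sO^h_x$ and $\wh{\sO}_x$. Their
fraction fields are $K_x$ and $\wh{K}_x$, the valuation is $v_x$, and $\fm_x$ is the
maximal ideal of $\wh{\sO}_x$. For a $k$-scheme $V$ locally of finite type, $V(k)$ carries
the topology induced by the valuation of $k$, called the adic topology. The symbol $\pm$
stands for a sign which depends only on conventions.

\section{Recollection of classical duality theorems}\label{sec:Recall}
This section collects the results that we quote, together with some immediate
consequences.

\subsection{Standard facts}\label{sec:Standard}
Let $F$ be a finite extension of $k$, separable or not.
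\begin{enumerate}
\item[(a)]
There is an isomorphism $\inv_F \colon \Br(F) \to \Q/\Z$, and the restriction
$\Br(k) \to \Br(F)$ multiplies invariants by $[F:k]$. The map
\[
\theta_F \colon H^2(F, \Z) \to (F^\times)^\star, \qquad
\theta_F(\chi)(a) = \inv_F(\chi \cup a),
\]
is an isomorphism. This is local class field theory \cite[Chap.~XIII, XIV]{Serre}.
\item[(b)]
One has $H^q(F, M) = 0$ for every discrete Galois module $M$ and every $q \ge 3$
\cite[\S~7.2]{NSW}.
\item[(c)]
One has $H^2(k, A) = 0$ for every abelian variety $A$ over $k$
\cite[Thm.~III.7.8]{Milne-ADT}.
\item[(d)]
If $R$ is a Henselian local ring with residue field $\kappa$, then
$H^q(R, \G_m) = H^q(\kappa, \G_m)$ and $H^q(R, \Z) = H^q(\kappa, \Z)$ for $q \ge 1$
\cite[Rem.~III.3.11]{Milne-EC}.
\item[(e)]
If $Y$ is a regular integral Noetherian scheme, then $H^q(Y, \G_m)$ is torsion for
$q \ge 2$, and $\Br(Y)$ injects into the Brauer group of the function field
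\cite[\S~3.5]{CTS}.
\item[(f)]
A smooth morphism of $k$-schemes locally of finite type is open on $k$-points
\cite[Thm.~10.5.1]{CTS}.
\end{enumerate}

\begin{lem}\label{lem:Extend}
The restriction map $(F^\times)^\star \to (k^\times)^\star$ is surjective.
\end{lem}
\begin{proof}
Given $\psi \in (k^\times)^\star$, choose an open subgroup $N \subset F^\times$ with
$\psi(N \cap k^\times) = 0$. As $\Q/\Z$ is divisible, $\psi$ extends from
$k^\times/(N \cap k^\times)$ to the discrete group $F^\times/N$.
\end{proof}

\subsection{Kato's duality and the reciprocity law}\label{sec:Kato}
For a field $L$, Kato's groups $H^q(L) = H^q(L, \Q/\Z(q-1))$ form a graded module over the
Milnor $K$-ring of $L$, with the product written as $\{-,-\}$ \cite[\S~3.2]{Kato-II}. One
has $H^1(L) = H^2(L, \Z)$ and $H^2(L) = \Br(L)$, and for $\chi \in H^1(L)$ the product
$\{\chi, f\} = \chi \cup f$ is the class of the cyclic algebra. For $x \in X_{(0)}$, the
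canonical isomorphism $\inv_x \colon H^3(\wh{K}_x) \to \Q/\Z$ defines a pairing
\[
\Br(\wh{K}_x) \times \wh{K}_x^\times \to \Q/\Z, \qquad \la w, f \ra_x = \inv_x \{w, f\}.
\]
We identify $\Br(K_x)$ with $\Br(\wh{K}_x)$ by \cite[Lem.~21]{Kato-Ex}.

Give each $\wh{\sO}_x/\fm_x^n$ its topology as a finite-dimensional $k$-vector space, give
$\wh{\sO}_x^\times = \varprojlim_n (\wh{\sO}_x/\fm_x^n)^\times$ the limit topology, and
declare it open in $\wh{K}_x^\times$. This is Kato's topology \cite[\S~7]{Kato-I}. Indeed,
the latter has the same description with $k$ replaced by a coefficient field
$\sigma \colon k(x) \to \wh{\sO}_x$. If $p^e \ge n$, then $a^{p^e} \equiv \sigma(a)^{p^e}$
modulo $\fm_x^n$ for all $a \in k$. So both topologies on $\wh{\sO}_x/\fm_x^n$ are its
topology as a finite-dimensional vector space over the local field $k^{p^e}$.

\begin{thm}[Kato, Kato-Saito]\label{thm:Kato}
The local pairings have the following properties.
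\begin{enumerate}
\item
If $w \in \Br(\wh{\sO}_x)$, then $\la w, f \ra_x = v_x(f) \inv_{k(x)}(w(x))$.
\item
The induced map $\Br(\wh{K}_x) \to (\wh{K}_x^\times)^\star$ is an isomorphism.
\item
If $w \in \Br(K)$ and $f \in K^\times$, then $\sum_{x \in X_{(0)}} \la w, f \ra_x = 0$.
\end{enumerate}
\end{thm}

For (1) and (2), see \cite[\S\S~3.2, 3.5]{Kato-II} and \cite[\S~2]{Saito}. Part (2) is
often stated for characters of finite order, but in characteristic $p$ all continuous
characters have finite order \cite[\S~3.5, Rem.~4]{Kato-II}. Part (3) is the reciprocity
law of \cite[Chap.~I, \S~5]{KS}, applied to $\{w, f\} \in H^3(K)$.

Let $\partial_x \colon H^q(K_x, \G_m) \to H^{q+1}_x(X, \G_m)$ be the boundary map given by
excision and the localization sequence of $\Spec(\sO^h_x)$.

\begin{lem}\label{lem:Support}
The formula $\gamma_x(\partial_x w)(u) = \la w, u \ra_x$ defines an isomorphism
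$\gamma_x \colon H^3_x(X, \G_m) \to (\wh{\sO}_x^\times)^\star$. Moreover,
$H^4_x(X, \G_m) = 0$.
\end{lem}
\begin{proof}
By (b) and (d), $H^q(\sO^h_x, \G_m) = 0$ for $q \ge 3$. Hence $\partial_x$ induces
isomorphisms
\[
\Br(K_x)/\Br(\sO^h_x) \cong H^3_x(X, \G_m), \qquad H^3(K_x, \G_m) \cong H^4_x(X, \G_m).
\]
We have $\wh{K}_x^\times \cong \wh{\sO}_x^\times \times \Z$. By Theorem~\ref{thm:Kato}(1),
the isomorphism of Theorem~\ref{thm:Kato}(2) maps $\Br(\sO^h_x) = \Br(k(x))$ onto the group
of characters which vanish on $\wh{\sO}_x^\times$. This gives the first claim.

The maximal unramified extension $L$ of $K_x$ has cohomological dimension one at every
prime other than $p$. By Hilbert's Theorem 90 and the Kummer sequence, $H^q(L, \G_m)$ is
therefore a $p$-primary torsion group for $q \ge 1$. Since $H^3(k(x), L^\times) = 0$ by
(b), the Hochschild-Serre spectral sequence shows that $H^3(K_x, \G_m)$ is $p$-primary as
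well. It is then zero, because a field of characteristic $p$ has strict $p$-cohomological
dimension at most two.
\end{proof}

\subsection{Picard groups and Saito's duality}\label{sec:Pic}
We topologize $\Pic(X)$ as a subgroup of $\Picc(X)(k)$, where $\Picc(X)$ is the Picard
scheme. For $w \in \Br(X^o)$ and $Z = \sum_y m_y [y] \in \Div(X^o)$, put
\[
\la w, Z \ra = \sum_y m_y \inv_{k(y)}(w(y)).
\]

\begin{thm}[{Saito \cite[Thm.~9.2]{Saito}}]\label{thm:Saito}
For $X^o = X$, this pairing induces an isomorphism
$\beta_X \colon \Br(X) \to \Pic(X)^\star$.
\end{thm}

Here too all continuous characters have finite order, since $\Pic^0(X)$ is compact.

Suppose now that $D \neq \emptyset$ and let $A_D = H^0(D, \sO_D)$. The group $\Pic(X|D)$
classifies pairs $(\sL, u)$, where $\sL$ is a line bundle on $X$ and $u$ is a generator of
$\sL|_D$. There is an exact sequence
\begin{equation}\label{eqn:Pic}
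0 \to k^\times \to A_D^\times \xrightarrow{\lambda} \Pic(X|D) \xrightarrow{\vartheta}
\Pic(X) \to 0, \qquad \lambda(u) = (\sO_X, u).
\end{equation}
A divisor $Z \in \Div(X^o)$ has the class $[Z] = (\sO_X(Z), 1)$. Every pair $(\sL, u)$ is
of this form, as one sees by lifting $u$ to a rational section of $\sL$. If
$f \in K^\times$ is a unit along $D$, then
\begin{equation}\label{eqn:Div}
[\divf(f)] = \lambda(f|_D).
\end{equation}
Every element of $A_D^\times$ is such a restriction $f|_D$, and $[Z] = 0$ if and only if
$Z = \divf(f)$ with $f|_D = 1$.

We also recall the generalized Picard scheme. Let $X_D$ be the geometrically integral
projective curve obtained by pinching $D$ to a rational point. By Milnor patching
\cite{Ferrand}, for any $k$-scheme $T$, a pair $(\sL, u)$ on $X \times T$ is the same as a
line bundle on $X_D \times T$ trivialized along that point. The functor of pairs is thus
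represented by the Picard scheme of $X_D$ \cite[Thm.~9.2.5, 9.4.8]{Kleiman}, which we
denote by $\Picc(X|D)$. In particular, $X \times \Picc(X|D)$ carries a universal pair. The
topology of $\Pic(X|D) = \Picc(X|D)(k)$ is by definition the adic one.

The maps $\lambda$ and $\vartheta$ come from morphisms of group schemes
\[
R_{D/k}\G_m \to \Picc(X|D) \to \Picc(X),
\]
where $R_{D/k}$ is the Weil restriction. So both are continuous. The second morphism is a
torsor under the smooth group $(R_{D/k}\G_m)/\G_m$, so $\vartheta$ is open by (f).

\section{Comparison of local and global duality}\label{sec:LG}
We now prove Theorem~\ref{thm:Trace} and use it to determine the possible ramification of
a Brauer class on $X^o$.

\subsection{The Hochschild-Serre isomorphism}\label{sec:HS}
Let $h \colon X \to \Spec(k)$ be the structure map. We first check that
\begin{equation}\label{eqn:Vanish}
H^q(X_s, \G_m) = 0 \quad \mbox{for } q \ge 2.
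\end{equation}
For $q = 2$, this is the vanishing of the Brauer group of a proper curve over a separably
closed field \cite[Thm.~5.6.1]{CTS}. For $q \ge 3$, the group is torsion by (e). Its
$r$-torsion, for a prime $r \neq p$, is a quotient of $H^q(X_s, \mu_r) = 0$. Its
$p$-torsion is a quotient of $H^{q-1}(X_s, \G_m/p)$, which vanishes because a curve over
$k_s$ has $p$-cohomological dimension at most one \cite[Exp.~X, Cor.~5.2]{SGA4}.

By \eqref{eqn:Vanish}, the complex $Rh_*\G_m$ has cohomology $k_s^\times$ in degree zero,
$\Pic(X_s)$ in degree one, and no other. We obtain a morphism
\[
t \colon Rh_*\G_m[1] \to \Pic(X_s) \xrightarrow{\deg} \Z
\]
in the derived category of discrete Galois modules.

\begin{lem}\label{lem:HS}
The induced map $t_* \colon H^3(X, \G_m) \to H^2(k, \Z)$ is an isomorphism.
\end{lem}
\begin{proof}
The first arrow in $t$ is bijective on $H^2(k, -)$ because $H^3(k, k_s^\times)$ and
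$H^4(k, k_s^\times)$ vanish by (b). The second arrow is surjective with kernel $J(k_s)$,
where $J$ is the Jacobian of $X$. It is bijective on $H^2(k, -)$ because $H^2(k, J)$ and
$H^3(k, J)$ vanish by (c) and (b).
\end{proof}

\subsection{Cyclic algebras at a separable point}\label{sec:Tame}
Since $X$ is smooth, it has a closed point $y$ whose residue field $F$ is separable over
$k$. We fix such a point and a uniformizer $\pi \in \sO^h_y$. Using (d) to view $H^2(F,\Z)$
as $H^2(\sO^h_y, \Z)$, we define
\[
\tau \colon H^2(F, \Z) \to H^3_y(X, \G_m), \qquad \tau(\chi) = \partial_y(\chi \cup \pi).
\]
By the projection formula and the identity $\inv_k \circ \Cores_{F/k} = \inv_F$, we have
\begin{equation}\label{eqn:Cores}
\theta_k(\Cores_{F/k}\chi) = \theta_F(\chi)|_{k^\times}.
\end{equation}
Hence $\Cores_{F/k} \colon H^2(F, \Z) \to H^2(k, \Z)$ is surjective by (a) and
Lemma~\ref{lem:Extend}.

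\begin{lem}\label{lem:Tame}
For $\chi \in H^2(F, \Z)$, we have
\[
\gamma_y(\tau(\chi))|_{k^\times} = - \theta_k(\Cores_{F/k}\chi)
\quad \mbox{and} \quad
t_*(\eta_y(\tau(\chi))) = \pm \Cores_{F/k}\chi .
\]
\end{lem}
\begin{proof}
Let $a \in k^\times$. The class $\chi \cup a$ lies in $\Br(\sO^h_y)$. The skew-symmetry of
Milnor symbols and Theorem~\ref{thm:Kato}(1) give
\[
\la \chi \cup \pi, a \ra_y = - \la \chi \cup a, \pi \ra_y = - \inv_F(\chi \cup a).
\]
In view of \eqref{eqn:Cores}, this is the first formula.

For the second, let $i \colon \Spec(F) \to X$ and $j \colon X \setminus \{y\} \to X$ be
the inclusions. The divisor sequence
\[
0 \to \G_m \to j_*\G_m \xrightarrow{v_y} i_*\Z \to 0
\]
has a connecting morphism $c \colon i_*\Z \to \G_m[1]$. Via $j_*\G_m \to Rj_*\G_m$, this
sequence maps to the localization triangle of $\G_m$. The square
\[
\xymatrix{
H^2(\sO^h_y, j_*\G_m) \ar[r]^-{v_y} \ar[d] & H^2(F, \Z) \ar[d]^-{c} \\
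\Br(K_y) \ar[r]^-{\partial_y} & H^3_y(X, \G_m)}
\]
therefore commutes up to sign. On $\Spec(\sO^h_y)$, the map $\Z \to j_*\G_m$ given by
$1 \mapsto \pi$ sends $\chi$ to an element of the top left corner. The images of this
element are $\chi \cup \pi \in \Br(K_y)$ and $\chi \in H^2(F, \Z)$. Thus
$\tau(\chi) = \pm c(\chi)$.

It follows that $t_* \circ \eta_y \circ \tau$ is induced, up to sign, by
\[
t \circ Rh_*(c) \colon h_*i_*\Z \to \Z .
\]
The source and the target are Galois modules placed in degree zero, so this morphism is an
ordinary homomorphism. It sends a divisor on $X_s$ lying over $y$ to the degree of its line
bundle, again up to sign. As $F/k$ is separable, $h_*i_*\Z$ is the induced module
$\Z[\Hom_k(F, k_s)]$ and the degree is the sum of the coefficients. Under Shapiro's
isomorphism, this sum induces $\Cores_{F/k}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Trace}}\label{sec:Pf-Trace}
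Let $B = \bigoplus_{x \in X_{(0)}} H^3_x(X, \G_m)$. Define
$\eta \colon B \to H^3(X, \G_m)$ and $\rho \colon B \to (k^\times)^\star$ by
\[
\eta(b) = \sum_x \eta_x(b_x), \qquad \rho(b) = \sum_x \gamma_x(b_x)|_{k^\times}.
\]

We claim that $\Ker(\eta) \subset \Ker(\rho)$. Let $b \in \Ker(\eta)$ be supported on a
finite set $S$. By the localization sequence, there is $w \in \Br(X \setminus S)$ with
$b_x = \partial_x w$ for all $x \in S$. For $a \in k^\times$, Theorem~\ref{thm:Kato}(1)
gives $\la w, a \ra_x = 0$ when $x \notin S$. Hence
$\rho(b)(a) = \sum_{x \in X_{(0)}} \la w, a \ra_x$, which is zero by
Theorem~\ref{thm:Kato}(3).

By Lemmas~\ref{lem:HS} and~\ref{lem:Tame}, one of the two isomorphisms
$\delta = \pm \theta_k \circ t_*$ satisfies
$\delta \circ \eta \circ \tau = \rho \circ \tau$. The same lemmas show that
$\eta \circ \tau$ is surjective, since $\Cores_{F/k}$ is. Given any $b \in B$, we can
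therefore choose $\chi$ with $\eta(b) = \eta(\tau(\chi))$. Applying the claim to
$b - \tau(\chi)$, we get
\[
\rho(b) = \rho(\tau(\chi)) = \delta(\eta(\tau(\chi))) = \delta(\eta(b)).
\]
This proves the theorem. \qed

\begin{cor}\label{cor:Residue}
Suppose that $D \neq \emptyset$. Then $H^3(X^o, \G_m) = 0$, and the sequence
\[
0 \to \Br(X) \to \Br(X^o) \xrightarrow{\gamma}
\bigoplus_{x \in D} (\wh{\sO}_x^\times)^\star \to (k^\times)^\star \to 0
\]
is exact, where $\gamma(w) = (\la w, - \ra_x)_{x \in D}$ and the next arrow is the sum of
the restrictions.
\end{cor}
\begin{proof}
By (e) and the vanishing of $H^4_x(X, \G_m)$, the localization sequence reads
\[
0 \to \Br(X) \to \Br(X^o) \to \bigoplus_{x \in D} H^3_x(X, \G_m) \to H^3(X, \G_m)
\to H^3(X^o, \G_m) \to 0 .
\]
We rewrite its third and fourth terms using the isomorphisms $\gamma_x$ and $\delta$. By
Theorem~\ref{thm:Trace}, the map between them becomes the sum of the restrictions. It is
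surjective by Lemma~\ref{lem:Extend}, because $(\wh{\sO}_x^\times)^\star$ contains
$(k(x)^\times)^\star$.
\end{proof}

\section{The Brauer-Manin pairing and its continuity}\label{sec:BM}
Throughout this section, $D = \sum_x n_x[x]$ is nonempty. We attach a character of
$\Pic(X|D)$ to each Brauer class whose ramification is bounded by $D$, and we show that it
is continuous.

\subsection{The pairing}\label{sec:Pairing}
Since $A_D^\times = \prod_{x \in D} (\wh{\sO}_x/\fm_x^{n_x})^\times$, we may regard
$(A_D^\times)^\star$ as a subgroup of $\bigoplus_{x \in D} (\wh{\sO}_x^\times)^\star$. Set
\[
\Br(X|D) = \{ w \in \Br(X^o) \mid \gamma(w) \in (A_D^\times)^\star \}.
\]
Every continuous character of $\wh{\sO}_x^\times$ comes from a continuous character of
some $(\wh{\sO}_x/\fm_x^n)^\times$. Consequently,
\begin{equation}\label{eqn:Union}
\Br(X^o) = \bigcup_{n \ge 1} \Br(X|nD).
\end{equation}

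\begin{lem}\label{lem:Pairing}
For $w \in \Br(X|D)$, the formula $\beta_D(w)([Z]) = \la w, Z \ra$ defines a homomorphism
$\beta_D(w) \colon \Pic(X|D) \to \Q/\Z$. It satisfies
$\beta_D(w) \circ \lambda = - \gamma(w)$. If $w \in \Br(X)$, then
$\beta_D(w) = \beta_X(w) \circ \vartheta$.
\end{lem}
\begin{proof}
Let $f \in K^\times$ be a unit along $D$. By parts (1) and (3) of Theorem~\ref{thm:Kato},
\[
\la w, \divf(f) \ra = \sum_{x \notin D} \la w, f \ra_x
= - \sum_{x \in D} \la w, f \ra_x = - \gamma(w)(f|_D).
\]
Taking $f|_D = 1$ shows that $\beta_D(w)$ is well defined. The second assertion then
follows from \eqref{eqn:Div}, and the third holds by definition.
\end{proof}

\subsection{Continuity}\label{sec:Cont}
For a finite locally free morphism $Z \to V$ of constant rank, the norm on units induces a
map $\Cores_{Z/V} \colon \Br(Z) \to \Br(V)$. It commutes with base change, and its
composition with the pull-back $\Br(V) \to \Br(Z)$ is multiplication by the rank
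\cite[\S~3.8]{CTS}. If $Z \subset X^o$ is an effective divisor and $w \in \Br(X^o)$, then
\begin{equation}\label{eqn:Norm}
\la w, Z \ra = \inv_k(\Cores_{Z/k}(w|_Z)).
\end{equation}
To see this, we may assume by additivity that $Z = m[y]$. Then $\Br(Z) = \Br(k(y))$ by (d),
so $w|_Z$ is the pull-back of some $\alpha \in \Br(k)$ by (a). Both sides of
\eqref{eqn:Norm} are equal to $m[k(y):k] \inv_k(\alpha)$.

\begin{prop}\label{prop:Cont}
For every $w \in \Br(X|D)$, the character $\beta_D(w)$ is continuous.
\end{prop}
\begin{proof}
As $\beta_D(w)$ is a homomorphism, it suffices to show that it is constant near one point.
Let $g$ be the genus of $X$ and choose $a \in \Pic(X|D)$ of degree $d \ge 2g + \deg(D)$.
Let $V$ be an affine open neighborhood of $a$ in the degree $d$ part of $\Picc(X|D)$, and
let $(\sL, u)$ be the universal pair on $X \times V$.

On each fiber of $X \times V \to V$, the line bundle $\sL(-D \times V)$ has degree greater
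than $2g-2$, and so has no $H^1$. Since $V$ is affine, it follows that
$H^1(X \times V, \sL(-D \times V)) = 0$. Hence $u$ lifts to a global section $s$ of $\sL$.
This section generates $\sL$ along $D \times V$, and in particular is nonzero on every
fiber. Its zero scheme $Z$ is thus a relative effective Cartier divisor. It is finite and
locally free of rank $d$ over $V$, and it lies in $X^o \times V$. For $v \in V(k)$, the
fiber $Z_v$ has class $[Z_v] = v$ by construction.

Let $w_Z \in \Br(Z)$ be the pull-back of $w$ and put $w' = \Cores_{Z/V}(w_Z) \in \Br(V)$.
By \eqref{eqn:Norm} and base change,
\[
\beta_D(w)(v) = \la w, Z_v \ra = \inv_k(w'(v)) \quad \mbox{for all } v \in V(k).
\]
By (d), the difference between $w'$ and the constant class $w'(a)$ vanishes over the
Henselization of $V$ at $a$. It therefore vanishes on some \'etale $V$-scheme $V'$ which
has a rational point over $a$. The image of $V'(k)$ in $V(k)$ is an open neighborhood of
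$a$ by (f), and $\beta_D(w)$ is constant on it.
\end{proof}

\section{Perfectness of the pairings}\label{sec:Perfect}
It remains to compare Corollary~\ref{cor:Residue} with the sequence \eqref{eqn:Pic} and to
pass to the limit.

\subsection{Duality with modulus}\label{sec:Modulus}
By Proposition~\ref{prop:Cont}, $\beta_D$ takes values in $\Pic(X|D)^\star$.

\begin{thm}\label{thm:Modulus}
For every nonempty effective divisor $D$ on $X$, the map
\[
\beta_D \colon \Br(X|D) \to \Pic(X|D)^\star
\]
is an isomorphism.
\end{thm}
\begin{proof}
Suppose that $\beta_D(w) = 0$. Then $\gamma(w) = 0$ by Lemma~\ref{lem:Pairing}, so
$w \in \Br(X)$ by Corollary~\ref{cor:Residue}. As $\vartheta$ is surjective, we get
$\beta_X(w) = 0$, and $w = 0$ by Theorem~\ref{thm:Saito}.

Now let $\psi \in \Pic(X|D)^\star$. The character $\psi \circ \lambda$ of $A_D^\times$ is
continuous and vanishes on $k^\times$. By Corollary~\ref{cor:Residue}, it equals
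$-\gamma(w)$ for some $w \in \Br(X^o)$, and $w$ lies in $\Br(X|D)$ by the definition of
this group. By Lemma~\ref{lem:Pairing}, the continuous character $\psi - \beta_D(w)$
vanishes on the image of $\lambda$. So it equals $\psi' \circ \vartheta$ for a character
$\psi'$ of $\Pic(X)$, which is continuous because $\vartheta$ is open.
Theorem~\ref{thm:Saito} gives $w' \in \Br(X)$ with $\psi' = \beta_X(w')$. Then
$\psi = \beta_D(w + w')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}\label{sec:Pf-Main}
If $q < 0$ or $q > 3$, one of the two groups is zero and we take the zero pairing.

For the other degrees, suppose that $M$ is a discrete torsion group, that $G$ is a
topological abelian group, and that we are given an isomorphism $M \cong G^\star$. Every
continuous character of $G$ then has finite image, so $G^\star = (G^\pf)^\star$. The
resulting pairing $M \times G^\pf \to \Q/\Z$ is perfect by Pontryagin duality. It is
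therefore enough to construct isomorphisms
\begin{align*}
H^2_{cc}(X^o, \G_m) & \cong \Pic(X^o)^\star, \\
\Br(X^o) & \cong H^1_{cc}(X^o, \G_m)^\star, \\
H^3(X^o, \G_m) & \cong H^0_{cc}(X^o, \G_m)^\star .
\end{align*}
The groups on the left are torsion by (e), the first one because it will be identified with
a subgroup of $\Br(X)$. If $D$ is empty, the first two isomorphisms are $\beta_X$ and the
third is the map $\delta$ of Theorem~\ref{thm:Trace}. Assume from now on that
$D \neq \emptyset$.

\smallskip

\emph{The case $q = 1$.}
The Artinian scheme $nD$ has trivial Picard group, and its Brauer group is
$\bigoplus_{x \in D} \Br(k(x))$ by (d). For all $n \ge 1$, we therefore have
\[
H^2(X, \G_{m,(X,nD)}) = \Ker\Big(\Br(X) \to \bigoplus_{x \in D} \Br(k(x))\Big),
\]
and this kernel is $H^2_{cc}(X^o, \G_m)$. The isomorphism $\beta_X$ maps it onto the group
of continuous characters of $\Pic(X)$ which kill the classes of the points of $D$. This
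group is $\Pic(X^o)^\star$, since $\Pic(X^o)$ is the topological quotient of $\Pic(X)$ by
the subgroup that these classes generate.

\smallskip

\emph{The case $q = 2$.}
The transition maps of the system $\{\Pic(X|nD)\}_n$ are continuous, as they come from
morphisms of group schemes. They are surjective, as every term is a quotient of
$\Div(X^o)$. Hence the limit $H^1_{cc}(X^o, \G_m)$ maps onto every term. A continuous
character of the limit kills the inverse image of a neighborhood of zero in some
$\Pic(X|nD)$, and so descends to a continuous character of that group. The maps
$\beta_{nD}$ are compatible with one another, being given by evaluation on $\Div(X^o)$.
By \eqref{eqn:Union} and Theorem~\ref{thm:Modulus}, we obtain
\[
\Br(X^o) = {\varinjlim}_n \, \Br(X|nD) \xrightarrow{\ \cong \ }
{\varinjlim}_n \, \Pic(X|nD)^\star = H^1_{cc}(X^o, \G_m)^\star .
\]

\smallskip

\emph{The case $q = 3$.}
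We have $H^3(X^o, \G_m) = 0$ by Corollary~\ref{cor:Residue}. We also have
$H^0_{cc}(X^o, \G_m) = 0$, because a constant which restricts to $1$ on $D$ is equal to
$1$. This completes the proof. \qed

\end{document}
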